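\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\nh}{\nabla^{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\partial}
\newcommand{\hz}{\hat\zeta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Horizontal gradients and robust non-convergence]
{Horizontal gradients and robust non-convergence on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
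Let $\R^n$ carry a sub-Riemannian structure. The bounded trajectories of the
horizontal gradient of a generic polynomial are known to converge for splitting
distributions of codimension one and for the Engel distribution. We show that
this fails in general. On a Carnot group of step two there is a non-empty open
set of polynomials, and of smooth functions, each of which has bounded
trajectories without a limit. Any finite-dimensional continuum can be made to
occur as a limit set. In the other direction, we prove generic convergence for
every distribution of codimension at most four.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a gradient flow is whether its bounded trajectories have
limits. For a smooth function they need not \cite{PdM}, but there are two
classical ways to exclude such behaviour. One is to assume that the function is
analytic: by the gradient inequality of \L ojasiewicz \cite{Loj}, bounded
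trajectories then have finite length. This was extended to $o$-minimal structures
by Kurdyka \cite{Kur}, and it underlies the proof of Thom's gradient conjecture
\cite{KMP}. The other is to assume that the function is generic, since its
critical points are then isolated.

When the velocity is constrained to lie in a distribution $\Delta$, the gradient
is replaced by the horizontal gradient $\nh f$, the vector field in $\Delta$ dual
to $df|_\Delta$. Its flow appears, for instance, in the study of equilibria of
non-holonomic mechanical systems \cite{Chen}. Neither argument survives. The
gradient inequality is false, and the zeros of $\nh f$ generically form a manifold
whose dimension is the codimension of $\Delta$. Dinh, Kurdyka and Orro \cite{DKO}
showed that a trajectory of the horizontal gradient of a polynomial may have
infinite length, and may accumulate on a closed curve.

The same authors proved that such examples are exceptional for the splitting
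distributions, a class of distributions of codimension one which contains those of
Heisenberg and Martinet: \emph{for a generic polynomial, every bounded trajectory
has a limit.} Later Dinh and Kurdyka \cite[Theorem 5.1]{DK} obtained the same
conclusion for the standard Engel structure on $\R^4$, of codimension two. These
works leave open whether this generic form of \L ojasiewicz's theorem holds for
every polynomial sub-Riemannian structure. To our knowledge no further case has
been decided.

In this paper we answer the question in the negative, already for Carnot groups of
step two.

\bigskip
Such a group is a space $\R^n$ with a polynomial group law, endowed with a
left-invariant distribution, whose brackets span the remaining directions, and with
a left-invariant metric on that distribution. We write $\bB$ for the closed unit
ball of $\R^n$. A continuum is a non-empty compact connected set. We prove

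\smallskip\noindent
{\bf Theorem \ref{thm:main}.} {\em There are integers $d_0$ and $s$ with the
following property. For every $D\geq 1$ there exist a Carnot group $\G=\R^n$ of
step two, a polynomial $f_0$ of degree $d_0$ and a neighbourhood $\cU$ of $f_0$ in
$C^s(\bB)$ such that, for every smooth $f\in\cU$ and every continuum
$K\subset\R^D$, some forward trajectory of $\nh f$ stays in $\bB$ and has a limit
set homeomorphic to $K$.}

\smallskip\noindent
So in each degree $d\geq d_0$ convergence fails on a non-empty open set of
polynomials. It cannot be restored by generic analytic or smooth perturbations
either.

The mechanism is the following. A small loop in the horizontal variables displaces
the vertical ones by the areas it encloses. Near a very degenerate zero of $\nh f$
the gradient is so small that $f$ increases along such a loop by much less than
these areas. Hence a trajectory making infinitely many shrinking loops can drift
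for ever while $f$ stays bounded. The loops will be those of a horseshoe, so that
they may be chosen one after the other. The difficulty is that, once $f$ is
perturbed, the drift destroys the degeneracy, and there are more Taylor
coefficients to keep small than areas at our disposal. The decisive point, Lemma
\ref{lem:steering}, is that \emph{$2P$ of these coefficients can be used to steer
$P^2$ further variables}, on a longer time scale.

Steering slow variables by switching between the hyperbolic periodic orbits of a
fast system is an idea due to Gelfreich and Turaev \cite{GT}, developed by
Br\"annstr\"om, De Simone and Gelfreich \cite{BG,BDG}. Their theorems concern
Hamiltonian systems with a fixed small parameter, and we prove here the version we
need. Prescribing the jet of a vector field on a centre manifold is also a known
technique, see for example \cite{Pol}.

We complement the main result with a positive one. Theorem \ref{thm:small} gives
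generic convergence for \emph{every} smooth distribution of codimension $m\leq4$,
in any dimension, and for polynomials of any degree $d\geq m+2$. In these degrees
it contains the convergence theorems of \cite{DKO,DK}.

\medskip
Section \ref{section:misc} gathers a few general facts. In Section
\ref{section:horseshoe} we build a polynomial horseshoe with many independent
periods. The group and the polynomial $f_0$ are defined in Section
\ref{section:group}. Sections \ref{section:normal} and \ref{section:return}
describe the flow of a perturbation of $f_0$ at small scales, and the main result
is proved in Section \ref{section:main}. Section \ref{section:small}, which is
independent of the construction, treats small codimension.

\section{Miscellaneous preliminaries}\label{section:misc}

Let $\Delta$ be a smooth distribution of constant rank $r$ on $\R^n$, with a smooth
metric. In a local orthonormal frame $X_1,\dots,X_r$ of $\Delta$, we have
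$$
\nh f=\sum_{l=1}^r (X_lf)\,X_l .
$$
Let $V_f:=\{\nh f=0\}$. Along a trajectory $\gamma$ of $\nh f$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}f(\gamma(t))=|\nh f(\gamma(t))|^2 .
\end{equation}
All trajectories are forward ones. If $\gamma$ is bounded, its limit set
$\omega(\gamma)$ is an invariant continuum. By \eqref{eq:energy} it lies in a level
of $f$, hence in $V_f$.

We use the centre manifold theorem, including its persistence under perturbation.

\begin{theorem}[\cite{Fen,HPS,Van}]\label{thm:centre}
Let $X_0$ be a smooth vector field in the variables $(\xi,\alpha)$, vanishing at
the origin, whose linear part is $(A_0\xi+A_1\alpha,-\alpha)$ with $A_0$ nilpotent.
Let $\sigma\geq 1$ be an integer. There is a neighbourhood $U$ of $\xi=0$ such that
every smooth vector field $X$ close enough to $X_0$ in $C^{\sigma+2}(\bB)$ is
tangent to a $C^\sigma$ graph $\alpha=h_X(\xi)$ over $U$, and $h_X\to h_{X_0}$ in
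$C^\sigma(U)$ as $X\to X_0$. The graph of $h_{X_0}$ is tangent to $\{\alpha=0\}$ at
the origin and contains all the zeros of $X_0$ close to the origin.
\end{theorem}

The field $X$ need not vanish at the origin: one cuts off its difference with the
linear part of $X_0$ outside a small ball, and takes the continuation of the
invariant subspace $\{\alpha=0\}$.

The next lemma will be applied to two feedback rules.

\begin{lemma}\label{lem:feedback}
Let $C,\kappa>0$ and $C':=C^2/\kappa+C+\kappa$. Let $(x_t)$ be a finite or infinite
sequence in a Euclidean space with $x_0=0$, and let $\rho_t>0$ satisfy
$\rho_{t+1}/\rho_t\geq 1-\kappa/(2C')$. Assume that
$$
|x_{t+1}-x_t|\leq C\rho_t\quad\text{and}\quad
\la x_{t+1}-x_t,x_t\ra\leq-\kappa\rho_t|x_t| .
$$
Then $|x_t|\leq C'\rho_t$ for all $t$.
\end{lemma}

\begin{proof}
If $|x_t|\geq C^2\rho_t/\kappa$, then $|x_{t+1}|^2\leq|x_t|^2-\kappa\rho_t|x_t|$,
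so $|x_{t+1}|\leq|x_t|-\kappa\rho_t/2$. Otherwise
$|x_{t+1}|\leq(C'-\kappa)\rho_t$. In both cases $|x_t|\leq C'\rho_t$ implies
$|x_{t+1}|\leq(C'-\kappa/2)\rho_t\leq C'\rho_{t+1}$.
\end{proof}

\begin{lemma}\label{lem:continuum}
Every continuum $K\subset\R^D$ is the set of accumulation points of a sequence
$(\beta_i)$ in its convex hull with $|\beta_{i+1}-\beta_i|=o(1/i)$.
\end{lemma}

\begin{proof}
We may assume that $K$ is not a point. Fix a base point in $K$. Since $K$ is
connected, for each $l$ there is a closed polygon through this point whose edges
are shorter than $1/l$ and whose vertices form a $1/l$-dense subset of $K$. Run
through these polygons in order, by steps of length $1/(i\log i)$.
\end{proof}

\section{Polynomial horseshoes and their periods}\label{section:horseshoe}

We need a polynomial vector field in many variables whose degree does not depend on
their number. It will consist of $k$ copies of Smale's horseshoe \cite{Sma}, driven
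by a common clock.

The clock is the variable $c=(c_1,c_2)\in\R^2$, subject to
\begin{equation}\label{eq:clock}
\dot c=2\pi(-c_2,c_1)+4(1-|c|^2)\,c .
\end{equation}
It makes one turn in unit time. On the interval $3/4\leq|c|\leq5/4$ the time-one
map of the radius fixes $1$ and has derivative less than $1/8$.

For $x=(u,v)\in\R^2$ let
$$
H_\pm(u,v):=\left(8\left(u\mp\tfrac12\right),\ \pm\tfrac12+\tfrac v8\right),
\qquad R:=\left[\tfrac15,\tfrac45\right]\times[-2,2].
$$
There is a smooth path $(H_t)_{0\leq t\leq1}$ of affine isomorphisms from the
identity to $H_+$, constant near its ends, with $0\notin H_t(R)$. Indeed, we can
shrink $R$ towards its centre, carry it to $(0,1/2)$, and expand it there. The
convex set $H_t(R)$ is then disjoint from $-H_t(R)$. So the velocity of the path on
$H_t(R)$ extends to a smooth vector field, odd in $x$ and $1$-periodic in $t$, whose
time-one map is $H_\pm$ on $\pm R$. We replace $t$ by $\arg(c)/2\pi$, and we
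approximate the result in the $C^1$ sense, for $c$ in an annulus and $x$ in a large
disc, by a polynomial $W(x,c)$ which is odd in $x$.

For $k\geq1$ let $Y^*$ be the polynomial vector field in
$z=(c,x_1,\dots,x_k)\in\R^{2k+2}$ given by \eqref{eq:clock} and by
$$
\dot x_l=W(x_l,c),\qquad x_l=(u_l,v_l),\quad 1\leq l\leq k .
$$
On the section $\{c_2=0,\ c_1>0\}$ we put $v_0:=4(c_1-1)$. We use there the
coordinates $\xi=(u,v)$, with $u=(u_1,\dots,u_k)$ and $v=(v_0,\dots,v_k)$, and the
maximum norm. For $e\in\{\pm1\}^k$ let
$$
B:=\{|u|\leq1,\ |v|\leq1\},\qquad B_e:=\{|u-e/2|\leq1/4,\ |v|\leq1\}.
$$
If the approximation is close enough, independently of $k$, the return map of $Y^*$
has on $B_e$ the form
\begin{equation}\label{eq:model}
\begin{gathered}
T(u,v)=\big(8(u-e/2)+T_1(u,v),\ T_2(u,v)\big),\\
|T_1|<\tfrac1{10},\quad \|dT_1\|<\tfrac1{10},\quad
|T_2|<\tfrac34,\quad \|dT_2\|<\tfrac14 .
\end{gathered}
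\end{equation}
We fix such a $W$, and then an integer $j$, independent of $k$, with
$$
j\geq5\qquad\text{and}\qquad 2j\geq\deg Y^* .
$$

Let $\cS$ be a family of subsets of $\{1,\dots,k\}$ with $2j-2$ elements. We split
each $S\in\cS$ into two halves $S_1$ and $S_2$, and we define the monomials of
degree $j$
$$
\psi^*_S:=c_1\prod_{l\in S_1}u_l,\qquad \psi'^*_S:=c_2\prod_{l\in S_2}u_l .
$$
For $\xi\in B_e$, integrating along the orbit of $Y^*$ from $\xi$ to $T(\xi)$, let
$$
I_S(\xi):=\int\psi^*_S\,d\psi'^*_S,\qquad I:=(I_S)_{S\in\cS},\qquad
J(\xi):=\int c_1\,dc_2 .
$$
Since $c_2$ vanishes at both ends, $J=\pi\int_0^1|c|^2dt$. Therefore
\begin{equation}\label{eq:J}
1\leq J\leq5 .
\end{equation}

\begin{lemma}\label{lem:periods}
The map $T$ has a unique fixed point $\xi_e$ in $B_e$. Moreover:

\smallskip\noindent
(i) The average of $I$ over an orbit segment of $T$ of length $L$ contained in
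$B_e$ tends to $I(\xi_e)$ as $L\to\infty$, uniformly in the segment.

\smallskip\noindent
(ii) There is $\kappa>0$ such that for each $x\in\R^{\cS}$ some $e$ satisfies
$\la I(\xi_e),x\ra\leq-5\kappa|x|$, in the Euclidean norm.
\end{lemma}

\begin{proof}
The full orbits of $T$ in $B_e$ are the fixed points of the map
$$
(u^t,v^t)_{t\in\Z}\longmapsto
\left(\frac e2+\frac{u^{t+1}-T_1(u^t,v^t)}8,\ T_2(u^{t-1},v^{t-1})\right)_{t\in\Z}.
$$
By \eqref{eq:model} it is a contraction of $B_e^{\Z}$. So there is exactly one full
orbit. It is invariant under the shift, hence is a fixed point $\xi_e$. By
compactness, the points of an orbit segment in $B_e$ which are far from both its
ends are close to $\xi_e$. This gives (i).

By uniqueness, and because $W$ is odd, the periodic orbit through $\xi_e$ is
$c=(\cos2\pi t,\sin2\pi t)$, $x_l=e_l\,(u_*(t),v_*(t))$, for one fixed periodic
curve $(u_*,v_*)$ with $u_*(0)\neq0$. Thus
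$$
I_S(\xi_e)=\Big(\pi\int_0^1u_*(t)^{2j-2}dt\Big)\prod_{l\in S}e_l .
$$
The products $\prod_{l\in S}e_l$ are distinct non-trivial characters of
$\{\pm1\}^k$. For $x\neq0$ the function $e\mapsto\la I(\xi_e),x\ra$ therefore has
mean zero and is not identically zero. Its minimum is negative, and (ii) follows by
compactness of the unit sphere.
\end{proof}

\section{A Carnot group and a polynomial}\label{section:group}

Let $P:=k^{j+2}$. We introduce the index sets
$$
A:=\cS\sqcup\{1,\dots,P\},\qquad E_1:=\{(S,S):S\in\cS\},\qquad
E_2:=\{1,\dots,P\}^2,
$$
and $E:=E_1\sqcup E_2\subset A\times A$. We identify $E_1$ with $\cS$. The group
$\G$ has coordinates
$$
z,\eta\in\R^{2k+2},\qquad \zeta,\zeta'\in\R^A,\qquad w_0\in\R,\qquad w\in\R^E .
$$
The product of two points, the second one marked with a tilde, is their sum, with
the extra term $\la\eta,\tilde z\ra$ in the coordinate $w_0$ and the extra term
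$\zeta_a\tilde\zeta'_b$ in the coordinate $w_{ab}$. The left-invariant vector fields
$$
\dd_{z_l}+\eta_l\,\dd_{w_0},\qquad \dd_{\eta_l},\qquad \dd_{\zeta_a},\qquad
\dd_{\zeta'_b}+\sum_{a:\,(a,b)\in E}\zeta_a\,\dd_{w_{ab}}
$$
are declared orthonormal. Their brackets span the central directions $w_0$ and $w$,
so $\G$ is a Carnot group of step two. Its distribution $\Delta$ is given by
\begin{equation}\label{eq:horizontal}
dw_0=\la\eta,dz\ra,\qquad dw_{ab}=\zeta_a\,d\zeta'_b\quad\text{for }(a,b)\in E .
\end{equation}

The coordinates $w$ will serve as coefficients of polynomials in $z$. Consider a
general polynomial vector field $Y$ on $\R^{2k+2}$ of degree at most $2j$, and
general polynomials $\psi_a,\psi'_a$, for $a\in A$, of degree at most $j$ and
without constant term. Let $\Lambda$ be the set of all their coefficients. Let
$\Lambda_1\subset\Lambda$ consist of
\begin{itemize}
\item the coefficients of $Y$ of degree at most $j+1$;
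\item for $1\leq a\leq P$, the coefficient $g_a$ of $c_1$ in $\psi_a$ and the
coefficient $g'_a$ of $c_2$ in $\psi'_a$. We call them the \emph{gains}.
\end{itemize}

\begin{lemma}\label{lem:count}
Given $D$, we can choose $k$ and $\cS$ so that $|E_1|=|\Lambda_1|$ and
$|E_2|\geq|\Lambda|+D$.
\end{lemma}

\begin{proof}
The number $|\Lambda_1|$ does not depend on $\cS$, and it is $O(k^{j+2})$ as
$k\to\infty$. Since $2j-2>j+2$, it is at most $\binom k{2j-2}$ for large $k$, and we
may take $|\cS|=|\Lambda_1|$. Then
$|\Lambda|=O(k^{2j+1})+O(|A|k^j)=O(k^{2j+2})$, whereas $|E_2|=k^{2j+4}$.
\end{proof}

We fix such a choice, and we identify $\Lambda_1$ with $E_1$ and
$\Lambda\setminus\Lambda_1$ with a subset of $E_2$. The remaining indices of $E_2$,
at least $D$ in number, are called \emph{free}. Each $w\in\R^E$ now determines
polynomials $Y_w$, $\psi_w=(\psi_{w,a})_{a\in A}$ and
$\psi'_w=(\psi'_{w,a})_{a\in A}$, which depend linearly on $w$. We define
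$$
f_0:=w_0-\tfrac12|\eta-Y_w(z)|^2-\tfrac12|\zeta-\psi_w(z)|^2
-\tfrac12|\zeta'-\psi'_w(z)|^2 .
$$
It has degree $d_0:=4j+2$. We also put $s:=4j+7$. Neither number depends on $D$.

\section{Normal form on the centre manifold}\label{section:normal}

For $f$ close to $f_0$, the Taylor coefficients of the reduced flow can themselves
be used as coordinates.

\begin{proposition}\label{prop:normal}
For every $\delta>0$ there is a neighbourhood $\cU_\delta$ of $f_0$ in $C^s(\bB)$
such that, for each smooth $f\in\cU_\delta$, the field $\nh f$ is tangent to a
submanifold $\cC\subset\bB$ with the following properties. It has coordinates
$(z,q)$, where $q=(p,\vp)\in\R^E\times\R$ and $\vp=f$, which range over a
neighbourhood of the origin. In these coordinates the flow satisfies
\begin{equation}\label{eq:normal}
\dot z=y(z,q),\qquad \dot\vp=Q_{z,q}(\dot z),\qquad
\dot q=N(z,q)\Big(\big(\hz_a\,\dd_z\hz'_b\cdot\dot z\big)_{(a,b)\in E},\ \dot\vp\Big).
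\end{equation}
Here $y,\hz,\hz'$, the quadratic form $Q$ and the matrix $N$ are $C^{2j+2}$
functions of $(z,q)$, and

\smallskip\noindent
(i) $y=Y_p(z)+O(|z|^{2j+1})$, $\ \hz=\psi_p(z)+O(|z|^{j+1})$ and
$\hz'=\psi'_p(z)+O(|z|^{j+1})$;

\smallskip\noindent
(ii) $\|N-\mathrm{Id}\|\leq\delta$.
\end{proposition}

\begin{proof}
1) \emph{The centre manifold.} Put
$\alpha:=(\eta-Y_w(z),\,\zeta-\psi_w(z),\,\zeta'-\psi'_w(z))$, and use
$(z,w_0,w,\alpha)$ as coordinates on $\G$. Near the origin the equations of
$\nh f_0$ give
$$
\dot z=\eta+O(|w||\alpha|),\qquad
(\dot\eta,\dot\zeta,\dot\zeta')=-\alpha+O(|\zeta||\alpha|).
$$
With $\rho:=|\alpha|+|w|$ we have $|\eta|+|\zeta|=O(\rho)$. By
\eqref{eq:horizontal} we obtain
\begin{equation}\label{eq:f0}
\dot z=Y_w(z)+O(|\alpha|),\qquad (\dot w_0,\dot w)=O(\rho^2),\qquad
\dot\alpha=-\alpha+O(\rho^2).
\end{equation}
Theorem \ref{thm:centre} applies, with $\sigma=4j+4$. For $f$ close to $f_0$ it
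provides a graph $\cC=\{\alpha=h_f(z,w_0,w)\}$ to which $\nh f$ is tangent.

Write $h:=h_{f_0}$. The points where $\alpha=0$ and $w=0$ are zeros of $\nh f_0$.
So $h$ vanishes for $w=0$, and both $h$ and $\dd_zh$ are $O(|w|)$. Substituting
$\alpha=h$ in the last equation of \eqref{eq:f0} gives $h=O(|w|^2)$. Hence, for
$f=f_0$, we have on $\cC$
\begin{equation}\label{eq:first-order}
(\dot z,\zeta,\zeta')=\big(Y_w(z),\psi_w(z),\psi'_w(z)\big)+O(|w|^2).
\end{equation}
The objects constructed below depend continuously on $f$ and $h_f$ in the $C^1$
sense. It is therefore enough to check invertibility for $f=f_0$ at the origin. It
then holds on a fixed neighbourhood of the origin for all $f$ close to $f_0$.

\smallskip
2) \emph{Removal of the constant terms of $\zeta$ and $\zeta'$.} At the origin
$df_0=dw_0$, so $(z,w,f)$ are coordinates on $\cC$. For
$\tilde q=(\tilde w,\vp)$ let $\chi(\tilde q)$ and $\chi'(\tilde q)$ be the values
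of $\zeta$ and $\zeta'$ at the point of $\cC$ where $(z,w,f)=(0,\tilde w,\vp)$. For
$f=f_0$ they are $O(|\tilde w|^2)$. By the implicit function theorem, the equations
$$
\vp=f,\qquad
w_{ab}=\tilde w_{ab}+\chi_a(\tilde q)\big(\zeta'_b-\chi'_b(\tilde q)\big)
$$
define coordinates $(z,\tilde q)$ on $\cC$, and $\tilde w=w$ where $z=0$. Thus the
functions $\hz:=\zeta-\chi(\tilde q)$ and $\hz':=\zeta'-\chi'(\tilde q)$ vanish for
$z=0$. In these coordinates the condition $dw_{ab}=\zeta_a\,d\zeta'_b$ reads
\begin{equation}\label{eq:area}
d\tilde w_{ab}+\big(\hz'_b\,d\chi_a-\zeta_a\,d\chi'_b
-\hz_a\,\dd_{\tilde q}\hz'_b\cdot d\tilde q\big)=\hz_a\,\dd_z\hz'_b\cdot dz .
\end{equation}
The bracket is a linear form in $d\tilde q$, which vanishes at the origin when
$f=f_0$. Solving \eqref{eq:area} for $d\tilde w$ gives the third equation of
\eqref{eq:normal} for $\tilde q$, with a matrix which is the identity at the origin
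when $f=f_0$.

At that point $\cC$ is transverse to $\Delta$, and $T\cC\cap\Delta$ projects
isomorphically onto the $z$-space. Both properties are open. Since $\nh f$ lies in
$T\cC\cap\Delta$, it is a linear function of $\dot z$, and \eqref{eq:energy} gives
$\dot\vp=Q(\dot z)$.

\smallskip
3) \emph{Taylor coefficients as coordinates.} Let $y$ be the $z$-component of
$\nh f$ on $\cC$. If $\nu\in E$ stands for a coefficient of $Y$, $\psi_a$ or
$\psi'_a$, let $p_\nu(\tilde q)$ be the corresponding Taylor coefficient at $z=0$
of $y$, $\hz_a$ or $\hz'_a$, taken with $\tilde q$ fixed. If $\nu$ is free, let
$p_\nu:=\tilde w_\nu$. Then (i) holds by definition.

For $f=f_0$ we have $w=\tilde w+O(|\tilde w|^2)$, so \eqref{eq:first-order} yields
$p=\tilde w+O(|\tilde w|^2)$. The map $\tilde q\mapsto q=(p,\vp)$ is then tangent
to the identity at the origin. We choose first a small ball, and then $\cU_\delta$.
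For $f\in\cU_\delta$ this map is a diffeomorphism of the ball onto a neighbourhood
of $0$, and (ii) holds. The change of coordinates is of class $C^{\sigma-2j}$, which
gives the stated regularity.
\end{proof}

\section{Return maps at small scales}\label{section:return}

Let $0<\tau<1$, let $f\in\cU_{\tau^3}$ be smooth, and let us work in the coordinates
of Proposition \ref{prop:normal}. Choose $\vp_0>0$ such that their range contains
the set where $|z|,|p|,|\vp|\leq2\vp_0$. Let $(\beta_i)$ be a sequence of values of
the free coordinates with
\begin{equation}\label{eq:beta}
|\beta_i|\leq\vp_0,\qquad |\beta_{i+1}-\beta_i|=o(1/i).
\end{equation}

\medskip\noindent
{\bf Convention.} {\em In this section and the next, the constants in $O(\cdot)$
depend only on the choices made in Sections \ref{section:horseshoe} and
\ref{section:group}. The symbol $o(\cdot)$ refers to $i\to\infty$, and the rate may
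depend on $\tau$, $f$ and $(\beta_i)$. All statements are meant for large $i$.}

\medskip
The $i$-th loop of the trajectory will have size $\ve_i$, where
$$
\ve_i:=i^{-1/(2j+1)},\qquad\text{and we put}\qquad \lambda_i:=\ve_i^{\,j-1/2}.
$$
The reference point $p_i^*\in\R^E$ has free coordinates $\beta_i$. Its other
coordinates are defined by
$$
Y_{p^*_i}(z)=\ve_i^{2j+1/2}\,Y^*(z/\ve_i),\qquad
\psi_{p^*_i,S}=\ve_i^{1/2}\psi^*_S,\qquad \psi'_{p^*_i,S}=\ve_i^{1/2}\psi'^*_S
$$
for $S\in\cS$, and by $\psi_{p^*_i,a}=\psi'_{p^*_i,a}=0$ for $1\leq a\leq P$. Each
of them is a constant times a positive power of $\ve_i$, because $\deg Y^*\leq2j$.
So they tend to $0$, and
\begin{equation}\label{eq:reference}
|p^*_{i+1}-p^*_i|=o(1/i).
\end{equation}
Let $\Omega_i$ be the box of those $q=(p,\vp)$ for which $|\vp|\leq\vp_0$ and
$$
|p_\nu-p^*_{i,\nu}|\leq
\begin{cases}
\ve_i^{2j+3/4}&\text{if $\nu\in E_1$ is a coefficient of $Y$,}\\
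\tau\lambda_i&\text{if $\nu\in E_1$ is a gain,}\\
\tau^2\lambda_i&\text{if $\nu\in E_2$.}
\end{cases}
$$
We write $t\Omega_i$ for its dilate by the factor $t$ about its centre. Note that
$1/i=\ve_i^{2j+1}$ is negligible compared with each of its widths.

\begin{lemma}\label{lem:return}
Let $\xi\in B_e$ and $q\in\frac32\Omega_i$. The trajectory starting at
$(z,q)=(\ve_i\xi,q)$ reaches, after a time at least $1$, a point
$(\ve_{i+1}\xi^+,\,q+F/i)$ with $\xi^+$ in the section. Meanwhile $z=O(\ve_i)$ and
$q$ moves by $O(1/i)$. As functions of $\xi$ and of $\bar q:=iq$,
$$
\xi^+=T(\xi)+o(1)\ \text{ in }C^1,\qquad
|F|+\|\dd_\xi F\|=O(1),\qquad \|\dd_{\bar q}F\|=o(1).
$$
Moreover, if $g_a,g'_b$ are the gains of $p$, then
\begin{align}
F_S&=I_S(\xi)+O(\tau^2)+o(1)&&\text{for }S\in E_1,\label{eq:F1}\\
F_{ab}&=\lambda_i^{-2}g_a\,g'_b\,J(\xi)+O(\tau^3)+o(1)&&\text{for }(a,b)\in E_2,
\label{eq:F2}
\end{align}
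and $0\leq F_\vp\leq C_f\,\ve_i^{1/2}$ for a constant $C_f$ depending on $f$.
\end{lemma}

\begin{proof}
We write $\ve=\ve_i$, and we use the variables $\bar z=z/\ve$ and $\bar q=iq$ and
the time $\bar t=\ve^{2j-1/2}t$. Let
$$
\bar y:=\ve^{-2j-1/2}y(\ve\bar z,q),\qquad
\bar\zeta:=\ve^{-j-1/2}\hz(\ve\bar z,q),\qquad
\bar\zeta':=\ve^{-j-1/2}\hz'(\ve\bar z,q).
$$
Since $i\ve^{2j+1}=1$, system \eqref{eq:normal} becomes
\begin{equation}\label{eq:rescaled}
\frac{d\bar z}{d\bar t}=\bar y,\qquad
\frac{d\bar q}{d\bar t}=N\Big(\big(\bar\zeta_a\,\dd_{\bar z}\bar\zeta'_b\cdot
\bar y\big)_{(a,b)\in E},\ \ve^{1/2}Q(\bar y)\Big),
\end{equation}
and the last component of $d\bar q/d\bar t$ is $\ve^{1/2}Q(\bar y)$. We estimate
this field for $q\in2\Omega_i$ and for $\bar z$ in a fixed ball, whose interior
contains the orbits of $Y^*$ from the sets $B_e$ until their return.

A deviation of $p$ from $p^*_i$ in a coefficient of $Y$ of degree $l$ enters
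$\bar y$ with the factor $\ve^{l-2j-1/2}$. Its contribution is $O(\ve^{1/4})$ if
$l\leq j+1$, and $O(\ve)$ if $l\geq j+2$. A deviation in a coefficient of $\psi_a$
or $\psi'_a$ of degree $l$ enters $\bar\zeta_a$ or $\bar\zeta'_a$ with the factor
$\ve^{l-1}/\lambda_i$. Its contribution is $O(\ve)$ if $l\geq2$, and $O(\tau^2)$ if
$l=1$ and the coefficient is not a gain. The three Taylor remainders of Proposition
\ref{prop:normal}(i) contribute $o(1)$. Hence, in the $C^1$ norm with respect to
$\bar z$,
\begin{equation}\label{eq:limits}
\begin{gathered}
\bar y=Y^*+o(1),\\
(\bar\zeta_S,\bar\zeta'_S)=(\psi^*_S,\psi'^*_S)+O(\tau^2)+o(1)
\quad\text{for }S\in\cS,\\
(\bar\zeta_a,\bar\zeta'_a)=\lambda_i^{-1}(g_a\bar c_1,\,g'_a\bar c_2)
+O(\tau^2)+o(1)\quad\text{for }1\leq a\leq P,
\end{gathered}
\end{equation}
where $\bar c$ is the clock component of $\bar z$. The same count shows that the
second derivatives of $\bar\zeta'$ in $\bar z$ are $O(1)$.

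A derivative in $\bar q$ brings a factor $\ve^{2j+1}$, so the derivatives in
$\bar q$ of $\bar y$, $\bar\zeta$ and $\dd_{\bar z}\bar\zeta'$ are $o(1)$. So are
all first derivatives of $N$ in the new variables. The field \eqref{eq:rescaled} is
therefore $O(1)$ in the $C^1$ norm, and its derivative in $\bar q$ is $o(1)$.

In a bounded time $\bar t$, the point $q$ moves by $O(1/i)$ and so stays in
$2\Omega_i$. The field $Y^*$ is transverse to the section, and
$\ve_{i+1}/\ve_i\to1$. The assertions on $\xi^+$ and on the derivatives of $F$ now
follow from the variational equation and the implicit function theorem. Finally we
integrate the second equation of \eqref{eq:rescaled}, using \eqref{eq:limits},
$\|N-\mathrm{Id}\|\leq\tau^3$ and $|g_a|,|g'_b|\leq2\tau\lambda_i$. This gives
\eqref{eq:F1}, \eqref{eq:F2} and the bound on $F_\vp$.
\end{proof}

Let $C_0\geq1$ be the bound for $\|\dd_\xi F\|$ given by this lemma.

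\begin{definition}
An $i$-disc is a set of points $(z,q)=(\ve_i\xi,q(u))$, where $\xi=(u,v(u))$ and
$u$ ranges over $[-1,1]^k$, and where $v$ and $q$ are $C^1$ maps with
$$
|v|\leq1,\qquad \|dv\|\leq1,\qquad \|dq\|\leq C_0/i .
$$
Its centre is the point $u=0$, and its position is $q(0)$.
\end{definition}

On an $i$-disc, $q$ differs from the position by at most $C_0/i$. The following
graph transform allows us to choose the next loop freely.

\begin{lemma}\label{lem:disc}
Let $\cD$ be an $i$-disc with position in $\Omega_i$, and let $e\in\{\pm1\}^k$. The
image under the return map of the part of $\cD$ where $\xi\in B_e$ contains an
$(i+1)$-disc.
\end{lemma}

\begin{proof}
Lemma \ref{lem:return} applies on this part of $\cD$. By \eqref{eq:model} we have
there $u^+=8(u-e/2)+\theta(u)$ with $|\theta|,\|d\theta\|\leq1/5$, while
$|v^+|\leq1$ and $\|dv^+/du\|\leq1/2$. For each $u^+\in[-1,1]^k$ the map
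$u\mapsto e/2+(u^+-\theta(u))/8$ is a contraction of the cube
$\{|u-e/2|\leq1/4\}$ into its interior. Its fixed point is a $C^1$ function of
$u^+$, with derivative of norm at most $1/7$. Thus $\|dv^+/du^+\|\leq1$, and
$q^+:=q+F/i$ satisfies
$$
\Big\|\frac{dq^+}{du^+}\Big\|\leq\frac17\cdot\frac{2C_0+o(1)}i\leq\frac{C_0}{i+1}.
\qedhere
$$
\end{proof}

\section{Main result}\label{section:main}

\begin{theorem}\label{thm:main}
There are integers $d_0$ and $s$ with the following property. For every $D\geq1$
there exist a Carnot group $\G=\R^n$ of step two, a polynomial $f_0$ of degree
$d_0$ and a neighbourhood $\cU$ of $f_0$ in $C^s(\bB)$ such that, for every smooth
$f\in\cU$ and every continuum $K\subset\R^D$, some forward trajectory of $\nh f$
stays in $\bB$ and has a limit set homeomorphic to $K$.
\end{theorem}

The theorem rests on the next lemma.

\begin{lemma}\label{lem:steering}
There is $\tau>0$ such that, for every smooth $f\in\cU_{\tau^3}$ and every sequence
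satisfying \eqref{eq:beta}, there are $i$-discs $\cD_i$, for $i\geq i_0$, with
position in $\Omega_i$, each obtained from the previous one by Lemma
\ref{lem:disc}.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of the main result]
Take $\G$ and $f_0$ as in Section \ref{section:group}, and $\cU:=\cU_{\tau^3}$.
Given $f$ and $K$, place a small homothetic copy $K'$ of $K$ in the space of free
coordinates, and let $(\beta_i)$ be given by Lemma \ref{lem:continuum} for $K'$.

The points of $\cD_{i_0}$ whose successive returns, through the chosen sets $B_e$,
lie in $\cD_{i_0+1},\dots,\cD_i$ form a decreasing sequence of non-empty compact
sets. Let $\gamma$ be the trajectory of a point of their intersection. It is defined
for all positive times and stays in $\cC\subset\bB$. During its $i$-th loop we have
$z=O(\ve_i)$ and $p=p^*_i+o(1)$. The coordinate $\vp$ increases to a limit
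$\vp_\infty$ with $|\vp_\infty|\leq\vp_0$. So $\omega(\gamma)$ is the set of points
of $\cC$ where $z=0$ and $\vp=\vp_\infty$, the free coordinates of $p$ lie in $K'$,
and its other coordinates vanish.
\end{proof}

Before proving the lemma, let us describe the rule for choosing the loops. By
\eqref{eq:F1}, the choice of $e$ acts directly on the coordinates in $E_1$, which
include the gains. By \eqref{eq:F2}, raising the two gains $g_a$ and $g'_b$ for a
while moves the coordinate $(a,b)\in E_2$, and hardly any other one in $E_2$.

\begin{proof}[Proof of Lemma \ref{lem:steering}]
Let $\kappa$ be given by Lemma \ref{lem:periods}(ii). Fix an integer
$L\geq C_0/\kappa$ such that the averages of length $L$ in Lemma
\ref{lem:periods}(i) are within $\kappa$ of $I(\xi_e)$. We shall take $\tau$ small
in terms of $\kappa$, $P$ and the constants in $O(\cdot)$, hence independently of
$f$. The index $i_0$ is taken large last.

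We start from the $i_0$-disc $v=0$, $q=(p^*_{i_0},0)$. Let $q_i=(p_i,\vp_i)$ be the
position of $\cD_i$. The construction can be continued as long as $q_i\in\Omega_i$,
and Steps 1 and 2 are carried out under this assumption. For $i<i'$, following the
centre of $\cD_{i'}$ back to $\cD_i$ gives
\begin{equation}\label{eq:sum}
\Big|q_{i'}-q_i-\sum_{l=i}^{i'-1}\frac{F^{(l)}}l\Big|\leq\frac{C_0}i ,
\end{equation}
where $F^{(l)}$ is the value of $F$ at the point where this orbit meets $\cD_l$.

We divide the indices into consecutive \emph{rounds}. If a round starts at $i$, its
length $M$ is the least multiple of $L$ with
$$
M\geq 2\tau\lambda_i\,i/\kappa .
$$
Thus $M\to\infty$ and $M=o(i)$. At the start of the round we choose $(a,b)\in E_2$
for which $|p_{i,ab}-p^*_{i,ab}|$ is largest, and a sign $\pm$ opposite to that of
$p_{i,ab}-p^*_{i,ab}$. Let $\Theta(t):=\min(t,1-t)$. For $0\leq l\leq M$, the
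\emph{target} $p^\circ_{i+l}\in\R^{E_1}$ is the $E_1$-part of $p^*_{i+l}$, except
that two gains are given the values
$$
g_a=\tau\lambda_i\,\Theta(l/M),\qquad g'_b=\pm\tau\lambda_i\,\Theta(l/M).
$$
They vanish at both ends of the round, so the targets of successive rounds match.
Together they change by at most $\kappa/(\sqrt2\,i)$ at each step. With
\eqref{eq:reference} this gives, for all $l\geq i_0$,
\begin{equation}\label{eq:speed}
|p^\circ_{l+1}-p^\circ_l|\leq\kappa/l .
\end{equation}

\smallskip
1) \emph{The coordinates in $E_1$.} We divide each round into blocks of length $L$.
Let $x_i\in\R^{E_1}$ be the $E_1$-part of $p_i$ minus $p^\circ_i$. At the start $i$
of a block we choose $e$ with
$$
\la I(\xi_e),x_i\ra\leq-5\kappa|x_i| ,
$$
and we use this $e$ throughout the block. This completes the definition of the
discs.

The $L$ points $\xi$ of the orbit used in \eqref{eq:sum}, for $i'=i+L$, lie in
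$B_e$ and satisfy $\xi^+=T(\xi)+o(1)$. By compactness they are within $o(1)$ of an
orbit segment of $T$ in $B_e$. By \eqref{eq:F1}, \eqref{eq:sum} and the choice of
$L$, the $E_1$-part of $(i/L)(p_{i+L}-p_i)$ differs from $I(\xi_e)$ by at most
$2\kappa+O(\tau^2)+o(1)\leq3\kappa$. Using \eqref{eq:speed} we get
$$
|x_{i+L}-x_i|=O(L/i),\qquad \la x_{i+L}-x_i,x_i\ra\leq-\kappa\,(L/i)\,|x_i| .
$$
Lemma \ref{lem:feedback}, with $\rho=L/i$, bounds $x_i$ at the ends of the blocks.
Inside a block $x_i$ moves by $O(L/i)$. So for all $i$
\begin{equation}\label{eq:inner}
|x_i|=O(L/i).
\end{equation}

\smallskip
2) \emph{The coordinates in $E_2$.} Let $x'_i$ be the $E_2$-part of $p_i-p^*_i$.
Consider a round starting at $i$, with its pair $(a,b)$ and its sign, and let
$\mathbf 1_{ab}$ be the corresponding basis vector of $\R^{E_2}$. By
\eqref{eq:inner}, on the whole disc $\cD_{i+l}$ the gains are within
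$o(\lambda_i)$ of their targets. By \eqref{eq:F2} the $E_2$-part of $F^{(i+l)}$ is
therefore
$$
\pm\tau^2\,\Theta(l/M)^2\,J\;\mathbf 1_{ab}+O(\tau^3)+o(1).
$$
Put $\rho:=\tau^2M/i$, so that $\rho=(2/\kappa+o(1))\,\tau^3\lambda_i$. The error
$C_0/i$ in \eqref{eq:sum} is $o(\rho)$. By \eqref{eq:reference}, so is the motion of
$p^*$ during the round. Using \eqref{eq:J} and $\int_0^1\Theta^2=1/12$, we find
$$
x'_{i+M}-x'_i=\rho\,\big(\pm\mu\,\mathbf 1_{ab}+O(\tau)+o(1)\big),
\qquad \tfrac1{12}\leq\mu\leq\tfrac5{12},
$$
and $x'_{i+l}-x'_i=O(\rho)$ inside the round. By the choice of $(a,b)$ and of the
sign, $\la\pm\mathbf 1_{ab},x'_i\ra\leq-|x'_i|/P$. So, for small $\tau$,
$$
|x'_{i+M}-x'_i|\leq\rho,\qquad
\la x'_{i+M}-x'_i,x'_i\ra\leq-\frac{\rho\,|x'_i|}{24P}.
$$
The ratio of the values of $\rho$ for two successive rounds tends to $1$. Lemma
\ref{lem:feedback} applies again, with constants independent of $\tau$, and gives
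for all $i$
\begin{equation}\label{eq:outer}
|x'_i|=O(\tau^3\lambda_i).
\end{equation}

\smallskip
3) \emph{The construction never stops.} By Lemma \ref{lem:return},
$$
0\leq\vp_i\leq C_f\sum_{l\geq i_0}\frac{\ve_l^{1/2}}l ,
$$
which is less than $\vp_0/2$ for large $i_0$, since the series converges. The
targets of the gains are at most $(1/2+o(1))\tau\lambda_i$ in absolute value. For
small $\tau$, the bound \eqref{eq:outer} is at most $\tau^2\lambda_i/2$. Together
with \eqref{eq:inner}, this shows that if $q_l\in\Omega_l$ for all $l\leq i$, then
in fact $q_i\in\frac34\Omega_i$. Now $q_{i+1}-q_i=O(1/i)$, the centre of the box
moves by $o(1/i)$, and its widths change by factors tending to $1$. Hence
$q_{i+1}\in\Omega_{i+1}$, and the lemma follows by induction.
\end{proof}

We close this section with two observations. First, the proof uses only that
$\nh f$ is horizontal, is close to $\nh f_0$, and satisfies \eqref{eq:energy}. The
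conclusion therefore persists if the metric on $\Delta$ is slightly perturbed too.
Second, the trajectories found here start from carefully chosen points. We make no
claim about typical initial conditions, nor about perturbations of $\Delta$ itself.

\section{The special case of small codimension}\label{section:small}

The group above has very large dimension. We show here that no such example exists
in codimension at most four. Let $\Delta$ be any smooth distribution on $\R^n$ of
rank $r\geq1$ and codimension $m=n-r$, with a smooth metric. No condition is imposed
on its brackets. Let $\R_d[x]$ be the space of polynomials of degree at most $d$.

\begin{theorem}\label{thm:small}
Assume that $m\leq4$ and $d\geq m+2$, and let $f_1$ be a smooth function. For
almost every $g\in\R_d[x]$, all bounded trajectories of $\nh(f_1+g)$ converge. If
$\Delta$ has a polynomial orthonormal frame and $f_1=0$, this holds for all $g$
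outside a proper algebraic subset of $\R_d[x]$.
\end{theorem}

At a point $x\in V_f$ the \emph{horizontal Hessian} $H_xf(X,X'):=X(X'f)(x)$ is a
well defined bilinear form on $\Delta_x$, in general not symmetric. By a horizontal
arc we mean a smooth embedded interval tangent to $\Delta$. The next statement
holds in every codimension.

\begin{proposition}\label{prop:corank}
Let $\gamma$ be a bounded trajectory of $\nh f$ without a limit. If $H_{x_0}f$ has
corank at most one at some point $x_0\in\omega(\gamma)$, then $V_f$ contains a
horizontal arc.
\end{proposition}

\begin{proof}
Take an orthonormal frame near $x_0$. There are index sets $A_1$ and $A_2$, each
with $r-1$ elements, such that $(X_aX_bf(x_0))_{a\in A_1,b\in A_2}$ is invertible.
Near $x_0$ the set $Z:=\{X_bf=0,\ b\in A_2\}$ is a manifold of dimension $m+1$. It
contains $V_f$, and the $X_a$ with $a\in A_1$ span a complement to its tangent
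space. So $TZ\cap\Delta$ is a line field. Let $h:Z\to\R^m$ be a local submersion
whose fibres are its integral arcs. We extend $h$ near $x_0$ by
$$
h\Big(\exp\big(\textstyle\sum_{a\in A_1}t_aX_a\big)x\Big):=h(x),\qquad x\in Z .
$$
Then $dh$ vanishes on $\Delta$ along $Z$. Each $X_lh$ is thus a combination, with
smooth coefficients, of the $X_bf$ with $b\in A_2$. By \eqref{eq:energy}, while
$\gamma$ is close to $x_0$,
$$
\Big|\frac d{dt}h(\gamma)\Big|\leq C\,|\nh f|^2=C\,\frac d{dt}f(\gamma).
$$

Let $\rho>0$ be small. Since $\gamma$ has no limit, it runs at arbitrarily late
times from arbitrarily near $x_0$ to the sphere of radius $\rho$ about $x_0$,
without leaving the ball. As $f(\gamma)$ converges, the variation of $h$ along
these pieces tends to $0$. Hence this sphere contains a point of $\omega(\gamma)$
where $h=h(x_0)$. That point lies in $V_f\subset Z$, so it is on the integral arc
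through $x_0$. The two halves of this arc are parametrized by the distance to
$x_0$. The two closed sets of distances at which they meet $V_f$ cover an interval,
so one of them contains an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Write $f=f_1+g$. By Proposition \ref{prop:corank} it is enough to prove the
following two assertions for almost every $g$.

\smallskip
1) \emph{The set $V_f$ contains no horizontal arc.} Cover $\R^n$ by countably many
frames. After permuting the frame, a piece of any horizontal arc solves
$\dot x=X_1+\sum_{l\geq2}u_l(t)X_l$. Its $(m+1)$-jet at $t=0$ is determined by
$x(0)$ and by the $m$-jets of the $u_l$, that is by $n+(r-1)(m+1)$ parameters. If
the arc lies in $V_f$, the $(m+1)$-jets of the $r$ functions $X_lf(x(t))$ vanish.
These are $r(m+2)$ equations, one more than the number of parameters.

The equations are affine in $g$, and they are independent. Indeed, in suitable
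coordinates the arc is the first axis and $X_l=\dd_l$ along it, so the functions
$X_lg(x(t))$ can be prescribed at will by a smooth $g$. Only the $(m+2)$-jet of $g$
at $x(0)$ matters, and $d\geq m+2$. By Sard's theorem there is no solution for
almost every $g$.

\smallskip
2) \emph{No level of $f$ contains a continuum, other than a point, made of points
of $V_f$ of corank at least two.} At such a point $x$ there is a plane
$\Pi\subset\Delta_x$ such that
\begin{equation}\label{eq:corank2}
\nh f(x)=0,\qquad H_xf(\Pi,\Pi^\perp)=0,\qquad H_xf(X,X)=0\ \text{ for }X\in\Pi .
\end{equation}
The pairs $(x,\Pi)$ form a manifold of dimension $n+2(r-2)$. The $r+2(r-2)+3$
equations \eqref{eq:corank2} are independent conditions on the $2$-jet of $g$ at
$x$, since a function with zero $1$-jet at $x$ adds an arbitrary symmetric form to
the Hessian. So for almost every $g$ their solutions form a manifold of dimension
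$m-3$. If $m\leq3$ it is countable, and we are done.

If $m=4$, then $d\geq6$, and the $2$-jets of $g$ at two distinct points are
independent. For almost every $g$, the pairs of solutions $(x,\Pi)$, $(x',\Pi')$
with $x\neq x'$ and $f(x)=f(x')$ then form a manifold of dimension $1$. If $K$ were
a continuum as above, $K\times K$ would be covered by countably many smooth curves.
This is impossible, because it projects linearly onto a square.

\smallskip
In the polynomial case, the exceptional $g$ are among those for which the equations
of 1) have a solution, or for which one of the solution sets of 2) has a dimension
larger than stated. They form a semi-algebraic set of measure zero, which lies in a
proper algebraic subset.
\end{proof}

We do not know the least codimension in which generic convergence fails. By
Theorems \ref{thm:main} and \ref{thm:small} it is finite and at least five.

\end{document}
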